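\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introproblem}{Problem}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\esize}{\operatorname{esize}}

\title[Quadratic equations, quantum codes, and designs]
{Quadratic Equations and the Existence of Quantum Codes and Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

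\begin{abstract}
We prove that the equations \(\langle x,Q_ix\rangle=\Tr Q_i\), where \(Q_1,\ldots,Q_m\) are orthonormal real symmetric matrices, have a nonzero real solution whenever \(\|\sum_iQ_i^2\|\le c/\log(2m)\).
The criterion of Barvinok and Rudelson requires the bound \(c/m\), and no constant greater than \(1/2\) suffices.
We deduce a Gilbert--Varshamov bound for codes and a Carath\'eodory bound for designs in arbitrary quantum association schemes.
In spin schemes, both are sharp up to a logarithmic factor.
In Hamming schemes, we obtain pure quantum codes and \(t\)-uniform states at the quantum Gilbert--Varshamov rate for every local dimension, including dimensions that are not prime powers.
In local dimension six, \(t\)-uniform states of large length \(n\) exist with \(t\ge0.326n\), while stabilizer states have \(t\le0.317n\).
We also determine the fraction of subsystems up to which the marginals of every well-conditioned mixed state are those of a pure state.
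\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Delsarte's linear programs limit how large a code and how small a design can be~\cite{Delsarte1973,DelsarteLevenshtein1998}.
Two elementary existence theorems complement them.
Consider a symmetric association scheme on \(N\) points.
If the forbidden relations have total valency \(k\), the greedy algorithm gives a code of size at least \(N/(k+1)\); this is the Gilbert--Varshamov bound.
If the forbidden eigenspaces have total dimension \(\mu\), Carath\'eodory's theorem gives a weighted design on at most \(\mu+1\) points.

Quantum association schemes (QAS), due to Gromada~\cite{Gromada2024}, have a direct sum of matrix algebras in place of the point set.
Misawa extended Delsarte's bounds to all QAS, with positive elements in place of subsets and effective size in place of cardinality~\cite{Misawa2026}.
His codes include pure quantum codes, and his designs include quantum orthogonal arrays.
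He asked for existence conditions and for the extremal effective sizes~\cite[Problems~2 and~4]{Misawa2026}.
The basic form of these questions is the following.

\begin{introproblem}\label{prob:existence}
Extend the Gilbert--Varshamov and Carath\'eodory bounds to QAS.
\end{introproblem}

Neither classical proof extends.
A single point is always a classical code, but a rank-one projection need not be a code, so the greedy algorithm cannot start.
In the Hamming scheme on \(n\) subsystems of dimension \(q\), a rank-one code of distance \(t+1\) is a \(t\)-uniform state, that is, a pure state whose marginals on any \(t\) subsystems are maximally mixed~\cite{Scott2004}.
For designs in \(M_d(\C)\), convexity gives rank \(O(\sqrt\mu)\)~\cite[Section~II.13]{Barvinok2002}, while the classical bound corresponds to rank about \(\mu/d\).

When \(q\) is a prime power, counting stabilizer codes gives the quantum Gilbert--Varshamov bound~\cite{CRSS1997,FengMa2004}, which Yuan and Zhu recently improved by a factor of order \(n\)~\cite{YuanZhu2026}.
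For other \(q\), stabilizer constructions still give \(t\) linear in \(n\)~\cite{FengJinXingYuan2017}.
They split over the prime-power factors of \(q\)~\cite{LooiGriffiths2011}, however, and are limited by the worst factor.
For an arbitrary space of errors, Knill, Laflamme, and Viola used Tverberg's theorem to find subspaces on which each error compresses to a scalar~\cite{KLV2000}; see~\cite{Weaver2019,AllenKornell2025,RankTwo2026} for later work.
That argument does not prescribe the scalars and says nothing in rank one.
The code and design conditions of a QAS prescribe them.

Prescribing these scalars leads to real quadratic equations
\begin{equation}\label{eq:system}
\langle x,Q_ix\rangle=\Tr Q_i\qquad(1\le i\le m)
\end{equation}
in \(x\in\R^n\), where the symmetric matrices \(Q_i\) may be taken orthonormal for the trace inner product.
Any system of equations \(\langle x,Q_ix\rangle=a_i\) whose semidefinite relaxation has a positive definite solution takes this form after a change of variables.
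Barvinok and Rudelson proved that \eqref{eq:system} is solvable when \(\|\sum_iQ_i^2\|\le\eta/m\) for an absolute constant \(\eta>0\)~\cite[Theorem~1.1]{BarvinokRudelson2022}.
Since this norm is at least \(m/n\), their criterion allows only \(O(\sqrt n)\) equations.
They asked whether it is optimal~\cite[Section~1.4.3]{BarvinokRudelson2022}.

\begin{introproblem}\label{prob:quadratic}
Determine how small \(\|\sum_iQ_i^2\|\) must be to force a solution of \eqref{eq:system}.
\end{introproblem}

\subsection{Contributions}

We solve both problems up to a logarithmic factor.
We do not know whether this factor can be removed, and the proofs are not constructive.
\begin{enumerate}
\item The system \eqref{eq:system} has a nonzero solution whenever
\[
\Bigl\|\sum_{i=1}^mQ_i^2\Bigr\|\le\frac{c_0}{\log(2m)},
\]
where \(c_0>0\) is absolute.
This allows \(m\) of order \(n/\log n\).
The right-hand side cannot be replaced by a constant greater than \(1/2\) (Theorem~\ref{thm:quadratic} and Remark~\ref{rem:sharp}).

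\item Consider any QAS on an algebra of dimension \(N\) whose smallest summand is \(M_d(\C)\).
It has a code of effective size \(\Omega(N/((k+1)\log2N))\), provided that \(d\) is at least a constant multiple of \((k+1)\log2N\).
It always has a design of effective size \(O(N/d+\mu\log2N)\).
No group action or commutativity is assumed.
Spin schemes show that these bounds, and the restriction on \(d\), are sharp up to the logarithm (Theorems~\ref{thm:codes}, \ref{thm:designs}, and~\ref{thm:spin}).

\item Pure quantum codes and \(t\)-uniform states attain the asymptotic quantum Gilbert--Varshamov bound for every integer \(q\ge2\).
For \(q\equiv2\pmod4\) and \(q\ge6\), their strength exceeds that of every stabilizer state by a positive multiple of \(n\) (Theorem~\ref{thm:hamming} and Corollary~\ref{cor:separation}).

\item For every \(q\ge2\), the Gilbert--Varshamov distance is the exact threshold up to which the marginals of all well-conditioned mixed states are realized by pure states (Theorem~\ref{thm:marginals}).
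\end{enumerate}

Barvinok and Rudelson start from the fact that a Gaussian vector satisfies \eqref{eq:system} on average, and they analyze a Fourier integral.
We also start from a Gaussian vector, but correct it by a Newton-type iteration.
We modify the iteration so that its limit is a Lipschitz function of the Gaussian vector with mean zero.
Concentration then shows that most corrected vectors lie on one level set of the quadratic map.
Finally, Brouwer's theorem selects the covariance of the Gaussian vector so that this is the required level set.
Topological arguments have been used in a different way to construct designs in~\cite{BRV2013,Kane2015}.

Section~\ref{sec:quadratic} treats quadratic equations and is independent of the rest.
Section~\ref{sec:qas} derives the bounds for QAS, and Section~\ref{sec:examples} applies them to Hamming and spin schemes.

\section{Systems of quadratic equations}\label{sec:quadratic}

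We first estimate the derivative of the quadratic map at a Gaussian vector.
We then construct the correction and choose the covariance.

Write \(|\cdot|\) for the Euclidean norm, \(\|\cdot\|\) for the operator norm, and \(\|\cdot\|_2\) for the Hilbert--Schmidt norm.
Logarithms are natural, and implied constants are absolute.
Let \(m\ge1\), and let \(Q_1,\ldots,Q_m\) be real symmetric \(n\times n\) matrices with \(\Tr(Q_iQ_j)=\delta_{ij}\).
In Sections~\ref{sec:gaussian} and~\ref{sec:correction}, assume that
\begin{equation}\label{eq:standing}
\sum_{i=1}^mQ_i^2\preceq\sigma^2I,\qquad
\sigma^2:=\frac\varepsilon\ell,\qquad
\ell:=\log(2m),\qquad 0<\varepsilon\le\frac1{100}.
\end{equation}
For \(x\in\R^n\) and \(y\in\R^m\), put
\[
Q(y):=\sum_{i=1}^my_iQ_i,\qquad
L(x)y:=Q(y)x,\qquad
f(x):=\bigl(\langle x,Q_ix\rangle\bigr)_{i=1}^m.
\]
The \(n\times m\) matrix \(L(x)\) is linear in \(x\), and symmetry of the \(Q_i\) gives
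\begin{equation}\label{eq:difference}
f(x)-f(x')=\bigl(L(x)+L(x')\bigr)^T(x-x').
\end{equation}
Let \(\gamma,\gamma'\in\R^n\) and \(\xi\in\R^m\) be independent standard Gaussian vectors.
We consider the covariance matrices and Gaussian vectors
\[
\mathcal K:=\{\Sigma=\Sigma^T:\|\Sigma-I\|\le1/10\},\qquad
g:=\Sigma^{1/2}\gamma\quad(\Sigma\in\mathcal K).
\]

\subsection{Gaussian estimates}\label{sec:gaussian}

We use four standard inequalities.
Let \(\nu\) be a seminorm on a finite-dimensional space, and let \(F\) be a locally Lipschitz map from \(\R^n\) to that space whose derivative has polynomial growth.
The Maurey--Pisier inequality~\cite[Theorem~2.2]{Pisier1986} gives
\begin{equation}\label{eq:pisier}
\E\,\nu\bigl(F(\gamma)-\E F(\gamma)\bigr)^p
\le(\pi/2)^p\,\E\,\nu\bigl(DF(\gamma)\gamma'\bigr)^p\qquad(p\ge1).
\end{equation}
If \(B\) is a \(k\times n\) matrix, \(\zeta\in\R^k\) is standard Gaussian, and \(\nu\) is a seminorm on \(\R^k\), then
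\begin{equation}\label{eq:contraction}
\E\,\nu(B\gamma)^2\le\|B\|^2\,\E\,\nu(\zeta)^2.
\end{equation}
This follows from Jensen's inequality, since \(\|B\|\zeta\) is distributed as \(B\gamma\) plus an independent centered Gaussian vector.
For a centered \(m\times m\) matrix \(X\) with jointly Gaussian entries,
\begin{equation}\label{eq:tropp}
\E\|X\|\le\sqrt{2\ell}\,\max\bigl\{\|\E X^TX\|,\|\E XX^T\|\bigr\}^{1/2}
\end{equation}
by~\cite[Theorem~4.1.1]{Tropp2015}.
Finally, the noncommutative Khintchine inequality~\cite{Buchholz2001} gives
\begin{equation}\label{eq:khintchine}
\E\Tr Q(\xi)^{2p}\le(2p)^p\Tr\Bigl(\sum_iQ_i^2\Bigr)^p
\qquad(p\in\mathbb Z_{\ge1}).
\end{equation}

\begin{lemma}\label{lem:width}
The number \(\omega:=(\E\|Q(\xi)\|^2)^{1/2}\) is at most \(8\varepsilon^{1/4}\).
\end{lemma}

\begin{proof}
Put \(p:=\lceil\ell\rceil+1\), so that \(2\le p\le4\ell\) and \(m\ell\le m^2\le e^{2p}\).
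The matrix \(\sum_iQ_i^2\) has trace \(m\), so its \(p\)-th power has trace at most \(m\sigma^{2p-2}\).
By \eqref{eq:khintchine},
\[
\omega^2\le2p\,(m\sigma^{2p-2})^{1/p}
=\frac{2p}\ell(m\ell)^{1/p}\varepsilon^{1-1/p}
\le8e^2\sqrt\varepsilon\le64\sqrt\varepsilon.\qedhere
\]
\end{proof}

The next lemma shows that \(L(g)\) is usually close to an isometry.
As in Rudelson's sampling argument~\cite{Rudelson1999}, we bound an expected norm by its own square root.
For this we pass to a class of random matrices that contains its own variance terms.

\begin{lemma}\label{lem:gram}
We have \(\E\|L(\gamma)\|^2\le2\).
For \(\Sigma\in\mathcal K\), the matrix \(G:=L(g)^TL(g)\) satisfies
\[
\|\E G-I\|\le\frac1{10},\qquad
\E\|G-\E G\|\le18\sqrt\varepsilon.
\]
\end{lemma}

\begin{proof}
Call a finite family \(\mathcal B=(B_a)_a\) of real \(n\times n\) matrices admissible if
\[
\sum_aB_aB_a^T\preceq I,\qquad\sum_aB_a^TB_a\preceq I.
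\]
By \eqref{eq:standing}, the family \(\mathcal B':=(\sigma^{-1}Q_iB_a)_{i,a}\) is then admissible as well.
Put
\[
G_{\mathcal B}:=\sum_aL(B_a\gamma)^TL(B_a\gamma),\qquad
R:=\sup_{\mathcal B\text{ admissible}}\E\|G_{\mathcal B}\|.
\]
Since
\[
\langle y,(\E G_{\mathcal B})y\rangle
=\sum_a\Tr\bigl(Q(y)B_aB_a^TQ(y)\bigr)\le|y|^2,
\]
we have \(0\preceq\E G_{\mathcal B}\preceq I\).
Bounding the norm by the trace gives \(R\le m<\infty\).

Fix \(\mathcal B\), and define the contraction \(Cx:=(B_ax)_a\) from \(\R^n\) to \(\bigoplus_a\R^n\).
Let the \(Q_i\) act on each summand of this direct sum, and put \(M(x)y:=Q(y)Cx\).
Then \(G_{\mathcal B}=M(\gamma)^TM(\gamma)\).
Its derivative in the direction \(\gamma'\) is \(X+X^T\), where \(X:=M(\gamma')^TM(\gamma)\).
Thus \eqref{eq:pisier} gives
\[
\E\|G_{\mathcal B}-\E G_{\mathcal B}\|\le\pi\,\E\|X\|.
\]

For fixed \(\gamma\), the matrix \(X\) is centered Gaussian.
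Write \(\E'\) for expectation over \(\gamma'\).
From \(\E'M(\gamma')M(\gamma')^T=\sum_iQ_iCC^TQ_i\preceq\sigma^2I\), we obtain \(\E'X^TX\preceq\sigma^2G_{\mathcal B}\).
For \(y\in\R^m\),
\[
\begin{aligned}
\E'|X^Ty|^2
&=\sum_i\E'\langle Q_iC\gamma,Q(y)C\gamma'\rangle^2
=\sum_i|C^TQ(y)Q_iC\gamma|^2\\
&\le\sum_{i,a}|Q(y)Q_iB_a\gamma|^2
=\sigma^2\langle y,G_{\mathcal B'}y\rangle,
\end{aligned}
\]
so \(\E'XX^T\preceq\sigma^2G_{\mathcal B'}\).
Now \eqref{eq:tropp} and Jensen's inequality give
\[
\E\|G_{\mathcal B}-\E G_{\mathcal B}\|
\le\pi\sqrt{2\ell}\,\sigma\,\bigl(\E\|G_{\mathcal B}\|+\E\|G_{\mathcal B'}\|\bigr)^{1/2}
\le2\pi\sqrt{\varepsilon R}.
\]
Taking the supremum yields \(R\le1+2\pi\sqrt{\varepsilon R}\).
Since \(R\) is finite and \(\varepsilon\le1/100\), this implies \(R\le2\), and hence \(\E\|G_{\mathcal B}-\E G_{\mathcal B}\|\le9\sqrt\varepsilon\).

The family \((I)\) gives the first assertion.
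The family \(((\Sigma/2)^{1/2})\), for which \(G=2G_{\mathcal B}\), gives the last.
The remaining one follows from \(\langle y,(\E G)y\rangle=\Tr(Q(y)\Sigma Q(y))\).
\end{proof}

\subsection{Correcting a Gaussian vector}\label{sec:correction}

We look for a solution of the form \(v+Q(y)v\).
If \(L(v)\) is close to an isometry, the derivative of \(y\mapsto f(v+Q(y)v)\) at zero is close to \(2I\).
The resulting iteration contracts on
\[
\Omega:=\left\{(v,y)\in\R^n\times\R^m:
\begin{array}{l}
\|L(v)^TL(v)-I\|\le1/5,\\
\|Q(y)\|\le1/10,\quad\|L(Q(y)v)\|\le1/10
\end{array}\right\}.
\]
We extend it beyond \(\Omega\), so that it always has a fixed point.

\begin{lemma}\label{lem:extension}
There is a map \(\Psi:\R^n\times\R^m\to\R^m\) with \(\Psi(-v,y)=\Psi(v,y)\) such that
\begin{equation}\label{eq:iteration}
\Psi(v,y)=y-\tfrac12f\bigl(v+Q(y)v\bigr)\qquad((v,y)\in\Omega)
\end{equation}
and, for all \(v,v',y,y'\),
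\begin{equation}\label{eq:lipschitz}
|\Psi(v,y)-\Psi(v',y')|\le2|v-v'|+\tfrac12|y-y'|.
\end{equation}
\end{lemma}

\begin{proof}
Define \(\Psi\) on \(\Omega\) by \eqref{eq:iteration}.
For \((v,y),(v',y')\in\Omega\), put \(x:=v+Q(y)v\) and \(x':=v'+Q(y')v'\).
Their difference has two expressions:
\[
\begin{aligned}
x-x'&=L(v)(y-y')+(I+Q(y'))(v-v')\\
&=L(v')(y-y')+(I+Q(y))(v-v').
\end{aligned}
\]
In \eqref{eq:difference}, use the first with \(L(x)^T\) and the second with \(L(x')^T\).
This gives
\[
\begin{aligned}
\Psi(v,y)-\Psi(v',y')
={}&\Bigl(I-\tfrac12L(x)^TL(v)-\tfrac12L(x')^TL(v')\Bigr)(y-y')\\
&-\tfrac12\Bigl(L(x)^T(I+Q(y'))+L(x')^T(I+Q(y))\Bigr)(v-v').
\end{aligned}
\]
The definition of \(\Omega\) gives \(\|L(v)\|\le1.1\) and \(\|L(x)-L(v)\|\le0.1\).
Hence \(\|L(x)\|\le1.2\) and \(\|L(x)^TL(v)-I\|\le0.31\), and the same holds for \(x',v'\).
It follows that
\[
|\Psi(v,y)-\Psi(v',y')|
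\le\tfrac43|v-v'|+\tfrac13|y-y'|
\le\tfrac12\bigl(16|v-v'|^2+|y-y'|^2\bigr)^{1/2}.
\]
By Kirszbraun's theorem~\cite{Kirszbraun1934}, a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant.
The last expression is a Euclidean distance, so \(\Psi\) has an extension satisfying \eqref{eq:lipschitz}.
Both \(\Omega\) and \eqref{eq:iteration} are invariant under \(v\mapsto-v\).
We may therefore replace the extension by \(\frac12(\Psi(v,y)+\Psi(-v,y))\).
\end{proof}

Concentration controls only the deviation of a fixed point from its mean.
We therefore subtract the mean during the iteration.
This makes the value of \(f\) constant on \(\Omega\), although it does not yet prescribe the constant.

\begin{lemma}\label{lem:correction}
For each \(\Sigma\in\mathcal K\), there are a vector \(b_\Sigma\in\R^m\) and a random vector \(Y=Y_\Sigma(\gamma)\in\R^m\) with the following properties.
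\begin{enumerate}
\item The map \(\Sigma\mapsto Y_\Sigma\) is continuous in \(L^2\).
\item If \((g,Y)\in\Omega\), then \(f(g+Q(Y)g)=b_\Sigma\).
\item For every seminorm \(\nu\) on \(\R^n\),
\[
\E\|Q(Y)\|^2\le(8\omega)^2,\qquad
\E\,\nu(Q(Y)g)^2\le(22\omega)^2\,\E\,\nu(\gamma)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the square-integrable functions \(Y\) of \(\gamma\) with values in \(\R^m\) and mean zero.
Subtracting the mean is an orthogonal projection in \(L^2\).
By \eqref{eq:lipschitz}, the map
\[
Y\longmapsto\Psi(g,Y)-\E\Psi(g,Y)
\]
is therefore a contraction of this space with constant \(1/2\).
Let \(Y_\Sigma\) be its fixed point, and put \(b_\Sigma:=-2\,\E\Psi(g,Y_\Sigma)\).
The same inequality gives
\[
\bigl(\E|Y_\Sigma-Y_{\Sigma'}|^2\bigr)^{1/2}\le4\|\Sigma^{1/2}-\Sigma'^{1/2}\|_2,
\]
which proves~(1).
After a change on a null set, \(Y(\gamma)\) is, for every \(\gamma\), the unique solution of
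\begin{equation}\label{eq:fixed}
y=\Psi(\Sigma^{1/2}\gamma,y)+\tfrac12b_\Sigma.
\end{equation}
Substituting \eqref{eq:iteration} proves~(2).

Uniqueness in \eqref{eq:fixed} shows that \(Y\) is an even function of \(\gamma\).
By \eqref{eq:lipschitz}, its Lipschitz constant is at most \(4\|\Sigma^{1/2}\|\le5\).
Since \(\E Y=0\), inequalities \eqref{eq:pisier} and \eqref{eq:contraction} give
\[
\E\|Q(Y)\|^2\le(\pi/2)^2\,\E\|Q(DY(\gamma)\gamma')\|^2
\le(5\pi/2)^2\omega^2\le(8\omega)^2.
\]

The function \(Z:=Q(Y)g\) is odd in \(\gamma\), so it also has mean zero.
Its derivative is
\[
DZ(\gamma)\gamma'=Q(DY(\gamma)\gamma')g+Q(Y)\Sigma^{1/2}\gamma'.
\]
For the first term, apply \eqref{eq:contraction} with \(\gamma\) fixed and then with \(\xi\) fixed:
\[
\E\,\nu\bigl(Q(DY(\gamma)\gamma')g\bigr)^2
\le25\,\E\,\nu\bigl(Q(\xi)\Sigma^{1/2}\gamma\bigr)^2
\le25\|\Sigma\|\omega^2\,\E\,\nu(\gamma)^2.
\]
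For the second term, apply it with \(\gamma\) fixed:
\[
\E\,\nu\bigl(Q(Y)\Sigma^{1/2}\gamma'\bigr)^2
\le\|\Sigma\|\,\E\|Q(Y)\|^2\,\E\,\nu(\gamma)^2
\le64\|\Sigma\|\omega^2\,\E\,\nu(\gamma)^2.
\]
Since \(\frac\pi2\sqrt{1.1}\,(5+8)<22\), inequality \eqref{eq:pisier} completes the proof of~(3).
\end{proof}

\subsection{Exact solutions}

The constant \(b_\Sigma\) is determined by the second moments of the corrected vector.
These are close to \(\Sigma\) in operator norm, so we can adjust \(\Sigma\) to make them equal to \(I\).

\begin{theorem}\label{thm:quadratic}
There is an absolute constant \(c_0\in(0,1/100]\) with the following property.
Let \(Q_1,\ldots,Q_m\) be real symmetric \(n\times n\) matrices with
\[
\Tr(Q_iQ_j)=\delta_{ij},\qquad
\Bigl\|\sum_{i=1}^mQ_i^2\Bigr\|\le\frac{c_0}{\log(2m)}.
\]
Then \eqref{eq:system} has a nonzero solution \(x\in\R^n\).
Moreover, its solution set carries a probability measure under which the mean of \(xx^T\) is \(I\).
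\end{theorem}

\begin{proof}
Condition \eqref{eq:standing} holds with \(\varepsilon=c_0\), which we choose below.
For \(\Sigma\in\mathcal K\), take \(G\) and \(Y\) from Lemmas~\ref{lem:gram} and~\ref{lem:correction}, and put
\[
\begin{gathered}
Z:=Q(Y)g,\qquad x:=g+Z,\\
\theta:=\|G-\E G\|+\|Q(Y)\|+\|L(Z)\|,\qquad
\phi:=\max\{0,1-10\theta\}.
\end{gathered}
\]
If \(\phi>0\), then \((g,Y)\in\Omega\), because \(\|\E G-I\|\le1/10\).
Thus
\begin{equation}\label{eq:level}
\phi>0\quad\Longrightarrow\quad f(x)=b_\Sigma.
\end{equation}
Lemma~\ref{lem:correction}(3) with \(\nu=\|L(\cdot)\|\), together with Lemmas~\ref{lem:width} and~\ref{lem:gram}, gives
\[
\E(1-\phi)\le10\,\E\theta
\le10\bigl(18\sqrt\varepsilon+8\omega+22\sqrt2\,\omega\bigr)
=O(\varepsilon^{1/4}).
\]
For small \(\varepsilon\), we therefore have \(\E\phi\ge1/2\) and may define
\[
\Gamma(\Sigma):=\frac{\E(\phi\,xx^T)}{\E\phi}.
\]

We first compare \(\Gamma(\Sigma)\) with \(\Sigma\).
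For a unit vector \(w\in\R^n\), put \(u:=\langle w,g\rangle\) and \(u':=\langle w,Z\rangle\).
Then \(\E u^2=\langle w,\Sigma w\rangle\) and \(\E u^4\le4\).
Lemma~\ref{lem:correction}(3) with \(\nu=|\langle w,\cdot\rangle|\) gives \(\E u'^2\le(22\omega)^2\).
By Cauchy--Schwarz and \(0\le\phi\le1\),
\[
\bigl|\E\bigl(\phi\,(u+u')^2\bigr)-\E u^2\bigr|
\le\E\bigl((1-\phi)u^2\bigr)+2\,\E|uu'|+\E u'^2
=O(\varepsilon^{1/8}).
\]
Hence \(\|\Gamma(\Sigma)-\Sigma\|=O(\varepsilon^{1/8})\), uniformly in all parameters.
Choose \(c_0\) so small that this norm is at most \(1/10\).

The map \(\Gamma\) is continuous on \(\mathcal K\).
Indeed, \(\phi\) and \(\phi\,xx^T\) are continuous functions of \((\Sigma,\gamma,Y)\), so they depend continuously on \(\Sigma\) in probability by Lemma~\ref{lem:correction}(1).
They are bounded in norm by \(1\) and \(2|\gamma|^2\), and dominated convergence applies.

Consequently, \(\Sigma\mapsto I+\Sigma-\Gamma(\Sigma)\) is a continuous map from the compact convex set \(\mathcal K\) to itself.
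Brouwer's theorem gives a fixed point, at which \(\Gamma(\Sigma)=I\).
For this \(\Sigma\), implication \eqref{eq:level} yields
\[
\Tr Q_i=\Tr\bigl(Q_i\Gamma(\Sigma)\bigr)
=\frac{\E\bigl(\phi\,\langle x,Q_ix\rangle\bigr)}{\E\phi}=(b_\Sigma)_i.
\]
Thus \(x\) solves \eqref{eq:system} whenever \(\phi>0\).
The distribution of \(x\) under the density \(\phi/\E\phi\) is the required measure.
Its second moment is \(I\), so it is not concentrated at zero.
\end{proof}

\begin{remark}\label{rem:sharp}
Let \(s\ge2\), and let the real symmetric \(s\times s\) matrices act on \(\R^{s\times(s-1)}\) by left multiplication.
An orthonormal basis of this space of operators satisfies
\[
\sum_iQ_i^2=\frac{s+1}{2(s-1)}I.
\]
Here \eqref{eq:system} asks for an \(s\times(s-1)\) matrix \(x\) with \(xx^T=(s-1)I_s\), which is impossible.
Thus no constant greater than \(1/2\) can replace \(c_0/\log(2m)\).
\end{remark}

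When \(\|\sum_iQ_i^2\|\) is large, the theorem still bounds the rank of an exact solution of the semidefinite relaxation.

\begin{corollary}\label{cor:rank}
Let \(Q_1,\ldots,Q_m\) be orthonormal real symmetric matrices, and put \(\lambda:=\|\sum_iQ_i^2\|\).
There is a real matrix \(X\succeq0\) with
\[
\Tr(Q_iX)=\Tr Q_i\quad(1\le i\le m),\qquad
\rank X\le\lceil c_0^{-1}\lambda\log(2m)\rceil.
\]
\end{corollary}

\begin{proof}
Let \(r\) be the stated bound.
Apply Theorem~\ref{thm:quadratic} to the orthonormal matrices \(r^{-1/2}Q_i\otimes I_r\), regard the solution as an \(n\times r\) matrix \(x\), and take \(X:=xx^T/r\).
\end{proof}

The applications use the following complex form.

\begin{corollary}\label{cor:complex}
Let \(\mathcal H\) be a finite-dimensional complex Hilbert space, and let \(B_1,\ldots,B_m\) span a subspace \(\mathcal L\subseteq\End(\mathcal H)\) closed under adjoints.
Suppose that
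\[
\Bigl\|\sum_jy_jB_j\Bigr\|_2\ge|y|\quad(y\in\C^m),\qquad
\Bigl\|\sum_jB_jB_j^\ast\Bigr\|\le\frac{c_0}{\log(2m)}.
\]
Then some nonzero \(x\in\mathcal H\) satisfies \(\langle x,Bx\rangle=\Tr B\) for every \(B\in\mathcal L\).
\end{corollary}

\begin{proof}
Choose a Hermitian orthonormal basis \(Q_i=\sum_jM_{ij}B_j\) of \(\mathcal L\).
The first hypothesis gives \(\|M\|\le1\).
Hence \(\sum_i|Q_i^\ast v|^2\le\sum_j|B_j^\ast v|^2\) for \(v\in\mathcal H\), that is, \(\sum_iQ_i^2\preceq\sum_jB_jB_j^\ast\).
Traces of Hermitian operators double on the underlying real space of \(\mathcal H\), where the operators \(Q_i/\sqrt2\) are symmetric and orthonormal.
Theorem~\ref{thm:quadratic} gives \(v\ne0\) with \(\langle v,Q_iv\rangle=2\Tr Q_i\).
Take \(x:=v/\sqrt2\).
\end{proof}

\begin{prob}
Determine whether \(c_0/\log(2m)\) can be replaced by a positive absolute constant in Theorem~\ref{thm:quadratic}.
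\end{prob}

\section{Existence bounds for quantum association schemes}\label{sec:qas}

We write a positive element of prescribed rank as \(xx^\ast\), up to a scalar in each summand.
The code and design conditions then become quadratic equations in \(x\), and the sum of squares in Corollary~\ref{cor:complex} is controlled by a valency or a multiplicity.

\subsection{Codes, designs, and their parameters}

We recall the definitions from~\cite{Gromada2024} and~\cite[Section~3]{Misawa2026}.
Put
\[
A:=\bigoplus_\alpha M_{n_\alpha}(\C),\quad
h_A(x):=\sum_\alpha n_\alpha\Tr x_\alpha,\quad
N:=\dim A,\quad d:=\min_\alpha n_\alpha,
\]
and equip \(A\) with \(\langle x,y\rangle:=h_A(x^\ast y)\).
Let \(\dagger\) denote the corresponding adjoint, and let \(m_A:A\otimes A\to A\) be multiplication.
For \(w,w'\in\End(A)\), put
\[
w\bullet w':=m_A(w\otimes w')m_A^\dagger,\qquad
w^\ast(x):=w(x^\ast)^\ast,\qquad J(x):=h_A(x)1_A.
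\]
A QAS is a subspace \(W\subseteq\End(A)\) that contains \(J\) and the identity map \(I\), is closed under composition, \(\bullet\), \(\dagger\), and \(\ast\), and has \(I\) as a minimal projection of \((W,\bullet,\ast)\).

Let \(z_a\) (\(a\in\mathcal C\)) and \(e_i\) (\(i\in\mathcal S\)) be the minimal central projections of \(W\) for \(\bullet\) and for composition.
Index them so that \(z_0\bullet I=I\) and \(e_0(1_A)=1_A\).

\begin{definition}
Let \(0\in\Delta\subseteq\mathcal C\) and \(T\subseteq\mathcal S\setminus\{0\}\), and put
\[
z:=\sum_{a\notin\Delta}z_a,\qquad e:=\sum_{i\in T}e_i.
\]
A nonzero positive element \(\chi\in A\) is a \(\Delta\)-code if \(\langle\chi,w(\chi)\rangle=0\) for all \(w\in z\bullet W\), and a \(T\)-design if \(e(\chi)=0\).
Its effective size is \(\esize(\chi):=h_A(\chi)^2/h_A(\chi^2)\).
\end{definition}

These conditions agree with~\cite[Definition~3.7 and Lemma~3.8]{Misawa2026}.
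Cauchy--Schwarz gives
\begin{equation}\label{eq:esize-rank}
\esize(\chi)\le\sum_\alpha n_\alpha\rank\chi_\alpha,
\end{equation}
with equality for projections.

The operation \(\dagger\) permutes the \(z_a\) and fixes \(z_0\), while \(\ast\) permutes the \(e_i\) and fixes \(e_0\).
Since \(\langle\chi,w^\dagger(\chi)\rangle=\overline{\langle\chi,w(\chi)\rangle}\) and \(e_i^\ast(\chi)=e_i(\chi)^\ast\), closing the forbidden index sets under these permutations changes neither codes nor designs.
We therefore assume that \(z^\dagger=z\) and \(e^\ast=e\).

\begin{definition}
The forbidden valency and forbidden multiplicity are
\[
k:=\|z(1_A)\|,\qquad\mu:=N\|(e\bullet I)(1_A)\|,
\]
where the norm is the \(C^\ast\)-norm of \(A\).
\end{definition}

We have \(m_A^\dagger(1_A)=\sum_bb\otimes b^\ast\) for any orthonormal basis of \(A\).
Hence an orthonormal basis \((f_j)_j\) of \(\operatorname{im}e\) satisfies
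\begin{equation}\label{eq:multiplicity}
(e\bullet I)(1_A)=\sum_jf_jf_j^\ast.
\end{equation}
If every element of \(W\) preserves \(\C1_A\), then \(z(1_A)=k1_A\) and \(\mu=\rank e\), as in the classical case.
This holds whenever composition in \(W\) is commutative, since every element then commutes with \(J\).

The next lemma describes the forbidden relations by spaces of matrices.
It uses the standard description of the quantum Schur product; compare~\cite[Proposition~8.4]{Misawa2026}.
Rectangular matrices carry the Hilbert--Schmidt inner product.

\begin{lemma}\label{lem:relations}
There are subspaces \(S_{\alpha\beta}\subseteq\C^{n_\alpha\times n_\beta}\) with the following properties.
\begin{enumerate}
\item We have \(S_{\beta\alpha}=S_{\alpha\beta}^\ast\), and every element of \(S_{\alpha\alpha}\) has trace zero.
\item With \(s\) running over an orthonormal basis of \(S_{\alpha\beta}\),
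\[
z(x)_\alpha=\sum_\beta n_\beta\sum_ssx_\beta s^\ast\qquad(x\in A).
\]
\item A nonzero projection \(p\in A\) with \(p_\alpha S_{\alpha\beta}p_\beta=0\) for all \(\alpha,\beta\) is a \(\Delta\)-code.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(s,t\in\C^{n_\alpha\times n_\beta}\), let \(w_{s,t}\in\End(A)\) send \(x\) to \(n_\beta sx_\beta t^\ast\) in the summand \(\alpha\).
The matrix units of the summand \(\beta\) satisfy \(m_A^\dagger(E_{ij})=n_\beta^{-1}\sum_lE_{il}\otimes E_{lj}\).
Substitution gives
\[
w_{s,t}\bullet w_{s',t'}=\Tr(t^\ast s')\,w_{s,t'},\qquad
w_{s,t}^\ast=w_{t,s},\qquad
w_{s,t}^\dagger=w_{s^\ast,t^\ast},
\]
and products belonging to different pairs \((\alpha,\beta)\) vanish.
Sending \(w_{s,t}\) to the rank-one operator \(u\mapsto\Tr(t^\ast u)s\) therefore defines a \(\ast\)-isomorphism
\begin{equation}\label{eq:schur}
(\End(A),\bullet,\ast)\cong\bigoplus_{\alpha,\beta}\End(\C^{n_\alpha\times n_\beta}).
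\end{equation}
Let \(S_{\alpha\beta}\) be the ranges of the projection corresponding to \(z\).
This gives~(2).
The map \(I\) corresponds to the projection onto the scalar matrices in each component \((\alpha,\alpha)\), so \(z\bullet I=0\) and \(z^\dagger=z\) give~(1).
Every \(w\in z\bullet W\) equals \(z\bullet w\bullet z\), and hence is a linear combination of maps \(w_{s,t}\) with \(s,t\in S_{\alpha\beta}\).
Since \(\langle p,w_{s,t}(p)\rangle=n_\alpha n_\beta\Tr(p_\alpha sp_\beta t^\ast)\), this proves~(3).
\end{proof}

\subsection{Gilbert--Varshamov and Carath\'eodory bounds}

From now on, put \(c:=c_0/2\).

\begin{theorem}\label{thm:codes}
Let \(W\) be a QAS, and put \(\rho:=c/((k+1)\log2N)\).
For any integers \(0\le r_\alpha\le\rho n_\alpha\), not all zero, there is a projection \(p\in A\) with \(\rank p_\alpha=r_\alpha\) that is a \(\Delta\)-code.
In particular, if \((k+1)\log2N\le cd\), there is a \(\Delta\)-code projection with
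\[
\esize(p)\ge\frac{cN}{2(k+1)\log2N}.
\]
\end{theorem}

\begin{proof}
Put \(\mathcal H:=\bigoplus_\alpha\C^{n_\alpha\times r_\alpha}\).
Choose an orthonormal basis of each \(S_{\alpha\beta}\), and add \(n_\alpha^{-1/2}I\) to it when \(\alpha=\beta\).
For an element \(s\) of this enlarged basis and a matrix unit \(E_{ij}\in\C^{r_\beta\times r_\alpha}\), let \(B_{s,i,j}\in\End(\mathcal H)\) send \(x\) to \(sx_\beta E_{ij}\) in the summand \(\alpha\).
By Lemma~\ref{lem:relations}(1), these operators are orthonormal and their span is closed under adjoints.

On the summand \(\alpha\), the operator \(\sum B_{s,i,j}B_{s,i,j}^\ast\) is left multiplication by
\[
\sum_\beta r_\beta\sum_sss^\ast
\preceq\rho\sum_\beta n_\beta\sum_sss^\ast
=\rho\bigl(z(1_A)_\alpha+I\bigr)
\preceq\frac c{\log2N}I.
\]
The number \(m\) of operators is at most \((\dim\mathcal H)^2\le N^2\), so \(\log2m\le2\log2N\).
Corollary~\ref{cor:complex} gives \(x\in\mathcal H\) with
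\[
\Tr(x_\alpha^\ast sx_\beta E_{ij})=\Tr B_{s,i,j}=
\begin{cases}
\Tr s,&\alpha=\beta,\ i=j,\\
0,&\text{otherwise.}
\end{cases}
\]
Thus \(x_\alpha^\ast x_\alpha=n_\alpha I_{r_\alpha}\) and \(x_\alpha^\ast S_{\alpha\beta}x_\beta=0\).
The matrices \(p_\alpha:=x_\alpha x_\alpha^\ast/n_\alpha\) are projections of rank \(r_\alpha\), and \(p\) is a \(\Delta\)-code by Lemma~\ref{lem:relations}(3).
If \(\rho d\ge1\), take \(r_\alpha:=\lfloor\rho n_\alpha\rfloor\ge\rho n_\alpha/2\) to obtain \(\esize(p)\ge\rho N/2\).
\end{proof}

For codes, the number of equations grows quadratically with the ranks, so the ranks must be small.
For designs, the number of equations is fixed, so the ranks must be large.

\begin{theorem}\label{thm:designs}
Every QAS has a \(T\)-design \(\chi\) with
\[
\esize(\chi)\le2\max\Bigl\{\frac Nd,\ \frac{\mu\log2N}c\Bigr\}.
\]
If \(A=M_d(\C)\) and a positive integer \(r\) satisfies
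\[
\frac\mu{dr}+\frac rd\le\frac c{\log2N},
\]
then some projection of rank \(r\) is a \(T\)-design.
\end{theorem}

\begin{proof}
The space \(F:=\operatorname{im}e\) is closed under adjoints and orthogonal to \(1_A\).
We may assume that \(F\ne0\), since otherwise every nonzero positive element is a design.
Put
\[
\rho:=\max\Bigl\{\frac1d,\ \frac{\mu\log2N}{cN}\Bigr\},\qquad
r_\alpha:=\lceil\rho n_\alpha\rceil,
\]
so that \(1/(2\rho)\le n_\alpha/r_\alpha\le1/\rho\).
For \(f\in F\), define an operator on \(\bigoplus_\alpha\C^{n_\alpha\times r_\alpha}\) by
\[
(B_fx)_\alpha:=\sqrt{2\rho}\,\frac{n_\alpha}{r_\alpha}f_\alpha x_\alpha.
\]
Then \(B_f^\ast=B_{f^\ast}\), and
\[
\Tr B_f=\sqrt{2\rho}\,h_A(f)=0,\qquad
\|B_f\|_2^2=2\rho\sum_\alpha\frac{n_\alpha^2}{r_\alpha}\Tr(f_\alpha^\ast f_\alpha)
\ge\langle f,f\rangle.
\]
For an orthonormal basis \((f_j)_j\) of \(F\), equation \eqref{eq:multiplicity} gives
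\[
\Bigl\|\sum_jB_{f_j}B_{f_j}^\ast\Bigr\|\le\frac{2\mu}{\rho N}\le\frac{c_0}{\log2N}.
\]
Since \(\dim F\le N\), Corollary~\ref{cor:complex} gives \(x\ne0\) with \(\langle x,B_fx\rangle=0\) for all \(f\in F\).
For \(\chi_\alpha:=x_\alpha x_\alpha^\ast/r_\alpha\), this says that \(h_A(f\chi)=0\) for \(f\in F\).
Hence \(\chi\) is a \(T\)-design, and \eqref{eq:esize-rank} gives \(\esize(\chi)\le2\rho N\).

For the second assertion, use the following operators on \(\C^{d\times r}\):
\[
x\longmapsto\sqrt{d/r}\,f_jx,\qquad
x\longmapsto d^{-1/2}xE_{ab}\quad(1\le a,b\le r).
\]
They are orthonormal because \(\Tr f_j=0\), and their span is closed under adjoints.
There are at most \(2N\) of them, and their sum \(\sum BB^\ast\) has norm at most \(\mu/(dr)+r/d\).
Corollary~\ref{cor:complex} gives \(x\) with \(x^\ast x=dI_r\) and \(\Tr(fxx^\ast)=0\) for \(f\in F\).
The required projection is \(xx^\ast/d\).
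\end{proof}

\section{Examples on matrix algebras}\label{sec:examples}

Both examples come from a multiplicity-free group action, as in Okada's setting~\cite{Okada2025}.
Let \(\mathcal H\) have dimension \(d\), and let a compact group \(G\) of unitary operators act on \(A:=\End(\mathcal H)\) by conjugation.
Suppose that
\[
A=F_0\oplus F_1\oplus\cdots,\qquad F_0=\C1_A,
\]
where the \(F_r\) are pairwise nonisomorphic irreducible modules, each closed under adjoints.
Put
\[
\Delta_t:=\{0\}\cup\{r:r>t\},\qquad
T_t:=\{1,\ldots,t\},\qquad
V_t:=\sum_{r=0}^t\dim F_r.
\]

\begin{lemma}\label{lem:multiplicity-free}
The commutant \(W:=\End_G(A)\) is a QAS whose minimal projections for both products are indexed by the \(F_r\).
For \(\Delta_t\) and \(T_t\), we have \(k=\mu=V_t-1\).
A nonzero positive element \(\chi\) is a \(\Delta_t\)-code or a \(T_t\)-design if and only if, respectively,
\[
\chi X\chi=0\qquad\text{or}\qquad\Tr(\chi X)=0
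\qquad(X\in F_1\oplus\cdots\oplus F_t).
\]
\end{lemma}

\begin{proof}
The maps \(m_A\) and \(m_A^\dagger\) are equivariant, so \(W\) has the required closure properties; see~\cite[Lemma~6.1]{Misawa2026}.
By Schur's lemma, \(W\) is spanned by the orthogonal projections \(e_r\) onto \(F_r\).
This gives the design condition and \(\mu=V_t-1\).
The isomorphism \eqref{eq:schur} is also equivariant.
Hence the minimal projections for \(\bullet\) are
\[
z_r(x)=d\sum_ssxs^\ast,
\]
where \(s\) runs over a Hilbert--Schmidt orthonormal basis of \(F_r\).
In particular, \(I=z_0\) is minimal.
The invariant matrix \(z_r(1_A)\) is scalar, and taking its trace shows that it equals \((\dim F_r)1_A\).
Finally, \(\langle\chi,z_r(\chi)\rangle=d^2\sum_s\|\chi^{1/2}s\chi^{1/2}\|_2^2\) gives the code condition.
\end{proof}

\subsection{Hamming schemes}

Let \(q\ge2\) be any integer, and take \(\mathcal H:=(\C^q)^{\otimes n}\) with the action of \(U(q)\wr S_n\).
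Let \(F_r\) be spanned by the tensor products with \(r\) traceless factors and \(n-r\) identity factors.
The choices of \(r\) positions give pairwise nonisomorphic irreducible \(U(q)^n\)-modules, which \(S_n\) permutes transitively.
Thus Lemma~\ref{lem:multiplicity-free} applies, with
\[
V_t=\sum_{r=0}^t\binom nr(q^2-1)^r.
\]
For prime powers \(q\), this is the Weyl realization of \(H(n,q^2)\) in~\cite[Section~5.1]{Misawa2026}.
The \(\Delta_t\)-code projections are the quantum codes that are pure to distance \(t+1\).
Those of rank one are the \(t\)-uniform states, whose existence is equivalent to that of a quantum orthogonal array of strength \(t\)~\cite[Definition~5.5 and Theorem~5.6]{Misawa2026}.

Put
\[
R_q(\delta):=1-\frac{\delta\log(q^2-1)-\delta\log\delta-(1-\delta)\log(1-\delta)}{\log q}.
\]
This function decreases from \(1\) to \(-1\) on \([0,1-q^{-2}]\); let \(\delta_q\) be its zero there.
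For fixed \(\delta\) in this interval, Stirling's formula gives
\begin{equation}\label{eq:volume}
q^n/V_{\lfloor\delta n\rfloor}=q^{(R_q(\delta)+o(1))n}.
\end{equation}

\subsubsection{Pure codes and uniform states}

The Gilbert--Varshamov rate does not require a finite field.

\begin{theorem}\label{thm:hamming}
Let \(q\ge2\) and \(0\le t\le n\).
For every positive integer
\[
K\le\frac{c\,q^n}{3nV_t\log q},
\]
there is a \(K\)-dimensional code in \((\C^q)^{\otimes n}\) that is pure to distance \(t+1\).
In particular, for fixed \(0<\delta<\delta_q\) and \(t=\lfloor\delta n\rfloor\), such codes exist with dimension \(q^{(R_q(\delta)+o(1))n}\), and \(t\)-uniform states exist for all large \(n\).
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:codes} with \(d=q^n\), \(k+1=V_t\), and \(\log2N\le3n\log q\).
The asymptotic statement follows from \eqref{eq:volume}.
\end{proof}

For prime powers, the rate is known, and the finite bounds in~\cite{FengMa2004,YuanZhu2026} are better by a polynomial factor in \(n\).
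For other \(q\), tensor products of the Gilbert--Varshamov states for the prime-power factors give only the smallest of their relative strengths.
The following table compares the two values, truncated to three decimal places.
\[
\begin{array}{c|cccc}
q&6&10&12&15\\ \hline
\text{tensor products}&0.189&0.189&0.255&0.255\\
\delta_q&0.326&0.359&0.368&0.377
\end{array}
\]
For infinitely many \(q\), no stabilizer construction can close this gap.
Here a stabilizer state is a vector determined, up to a scalar, by its eigenvalues for a commuting family of Weyl operators over \(\mathbb Z/q\mathbb Z\).

\begin{corollary}\label{cor:separation}
Let \(q\equiv2\pmod4\) and \(q\ge6\).
For all large \(n\), the space \((\C^q)^{\otimes n}\) contains a \(t\)-uniform state with \(t\ge0.32n\), whereas every \(t\)-uniform stabilizer state has \(t\le0.317n\).
\end{corollary}

\begin{proof}
We have \(R_q(0.32)\ge0.36-0.627/\log q>0\) for \(q\ge6\).
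Hence \(\delta_q>0.32\), and Theorem~\ref{thm:hamming} gives the first assertion.

Under \(\C^q\cong\C^2\otimes\C^{q/2}\), the Chinese remainder theorem factors a stabilizer state into a pure state on \(n\) qubits and a pure state on the remaining factors~\cite{LooiGriffiths2011}.
If the product is \(t\)-uniform, so is the qubit factor.
By~\cite[Proposition~5.7]{Misawa2026}, the Delsarte bound for distance \(t+1\) in \(H(n,4)\) is then at least \(2^n\).
The first linear programming bound~\cite{DelsarteLevenshtein1998} estimates the Delsarte bound at relative distance \(\delta\le3/4\) by
\[
2^{(1-R_2(\delta')+o(1))n},\qquad
\delta':=\frac34-\frac\delta2-\frac12\sqrt{3\delta(1-\delta)}.
\]
For \(\delta=0.317\), we have \(\delta'<0.189<\delta_2\), so this is less than \(2^n\) for large \(n\).
The resulting restriction on qubit states is well known; compare~\cite{AshikhminLitsyn1999}.
\end{proof}

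\subsubsection{Marginals of pure states}

The same method prescribes marginals that are not maximally mixed.
For this problem, \(\delta_q\) is the exact threshold.
The negative half of the next theorem is a parameter count of the kind used in~\cite{JonesLinden2005}.

\begin{theorem}\label{thm:marginals}
Fix \(q\ge2\) and \(0<\delta<1\), and put \(t:=\lfloor\delta n\rfloor\).
Call a density matrix on \((\C^q)^{\otimes n}\) realizable if some pure state has the same marginal on every set of \(t\) subsystems.
\begin{enumerate}
\item If \(\delta<\delta_q\) and \(0<\beta<R_q(\delta)/2\), then for all large \(n\), every density matrix whose extreme eigenvalues satisfy \(\lambda_{\max}\le q^{\beta n}\lambda_{\min}\) is realizable.
\item If \(\delta>\delta_q\), then for all large \(n\), the realizable density matrices have measure zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(X_1,\ldots,X_{V_t}\) be a Hermitian Hilbert--Schmidt orthonormal basis of \(F_0\oplus\cdots\oplus F_t\).
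Two states have the same marginals exactly when they give the same expectation to every \(X_j\).
Invariance gives \(\sum_jX_j^2=(V_t/q^n)I\).

For a density matrix \(\tau\) as in~(1), put \(B_j:=\lambda_{\min}^{-1}\tau^{1/2}X_j\tau^{1/2}\).
Then \(\|\sum_jy_jB_j\|_2\ge|y|\), and \eqref{eq:volume} gives
\[
\Bigl\|\sum_jB_j^2\Bigr\|
\le\frac{\lambda_{\max}^2}{\lambda_{\min}^2}\cdot\frac{V_t}{q^n}
\le q^{(2\beta-R_q(\delta)+o(1))n}.
\]
Since \(\log2V_t\le3n\log q\), Corollary~\ref{cor:complex} applies for large \(n\).
If \(x\) is the resulting solution, then \(\varphi:=\tau^{1/2}x\) satisfies \(\langle\varphi,X\varphi\rangle=\Tr(\tau X)\) for \(X\in F_0\oplus\cdots\oplus F_t\).
Taking \(X=I\) shows that \(\varphi\) is a unit vector.

For~(2), the expectations define an affine surjection from the Hermitian matrices of trace one onto \(\R^{V_t-1}\).
By \eqref{eq:volume} and monotonicity of \(V_t\), we have \(V_t>2q^n\) for large \(n\).
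The unit vectors form a manifold of dimension \(2q^n-1\), so their expectations form a null set in \(\R^{V_t-1}\).
Its preimage is also null.
\end{proof}

\subsection{Spin schemes}

Let \(\mathcal H\) be the irreducible representation of \(SU(2)\) of dimension \(d\ge2\).
The Clebsch--Gordan rule gives
\[
A=\bigoplus_{r=0}^{d-1}F_r,\qquad
\dim F_r=2r+1,\qquad
F_rF_s\subseteq\bigoplus_{j\le r+s}F_j,
\]
so \(V_t=(t+1)^2\) for \(0\le t\le d-1\).
The ranges of \(\Delta_t\)-code projections are the anticoherent subspaces of order \(t\)~\cite{PereiraPaulPaddock2017}.
Here the Hamming and Rao arguments match our bounds up to the logarithm.

\begin{theorem}\label{thm:spin}
Let \(1\le t\le d-1\).
Let \(M_{\mathrm{code}}\) be the largest effective size of a \(\Delta_t\)-code, or zero if none exists, and let \(M_{\mathrm{des}}\) be the smallest effective size of a \(T_t\)-design.
Then
\[
\begin{gathered}
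d\left\lfloor\frac{cd}{(t+1)^2\log2d^2}\right\rfloor
\le M_{\mathrm{code}}\le
d\left\lfloor\frac{4d}{(t+1)^2}\right\rfloor,\\
\max\Bigl\{d,\frac{(t+1)^2}4\Bigr\}
\le M_{\mathrm{des}}\le
2\max\Bigl\{d,\frac{(t+1)^2\log2d^2}c\Bigr\}.
\end{gathered}
\]
\end{theorem}

\begin{proof}
Theorems~\ref{thm:codes} and~\ref{thm:designs} give the two existence bounds.
For the others, put \(u:=\lfloor t/2\rfloor\), so that \(V_u\ge(t+1)^2/4\).
Let \(X_1,\ldots,X_{V_u}\) be a Hilbert--Schmidt orthonormal basis of \(F_0\oplus\cdots\oplus F_u\).
Then
\[
X_i^\ast X_j-\frac{\delta_{ij}}dI\in F_1\oplus\cdots\oplus F_t,\qquad
\sum_iX_i^\ast X_i=\frac{V_u}dI.
\]

If \(p\) is the support projection of a \(\Delta_t\)-code, Lemma~\ref{lem:multiplicity-free} gives \(pX_i^\ast X_jp=\delta_{ij}p/d\).
The ranges of the \(X_ip\) are therefore mutually orthogonal, and each has dimension \(\rank p\).
Hence \(V_u\rank p\le d\), and \eqref{eq:esize-rank} gives the upper bound on \(M_{\mathrm{code}}\).

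Let \(\chi\) be a \(T_t\)-design, scaled so that \(\Tr\chi=d\).
Then the matrices \(X_i\chi^{1/2}\) are orthonormal.
Right multiplication by \(\chi\) is a positive operator on \(\End(\mathcal H)\) with trace \(d^2\), so
\[
d^2\ge\sum_i\Tr(X_i^\ast X_i\chi^2)=\frac{V_u}d\Tr\chi^2.
\]
Thus \(\esize(\chi)=d^3/\Tr\chi^2\ge V_u\).
Finally, \(\Tr\chi^2\le(\Tr\chi)^2\) gives \(\esize(\chi)\ge d\).
\end{proof}

In particular, no code exists when \(k+1>4d\).
Thus the restriction on \(d\) in Theorem~\ref{thm:codes} is necessary up to a logarithmic factor, and the term \(N/d\) in Theorem~\ref{thm:designs} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{AllenKornell2025}
A.~Allen and A.~Kornell, \emph{The quantum Ramsey numbers \(QR(2,k)\)}, arXiv:2507.04128, 2025.

\bibitem{AshikhminLitsyn1999}
A.~Ashikhmin and S.~Litsyn, \emph{Upper bounds on the size of quantum codes}, IEEE Trans. Inform. Theory \textbf{45} (1999), 1206--1215.

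\bibitem{Barvinok2002}
A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics, vol.~54, American Mathematical Society, 2002.

\bibitem{BarvinokRudelson2022}
A.~Barvinok and M.~Rudelson, \emph{When a system of real quadratic equations has a solution}, Adv. Math. \textbf{403} (2022), 108391; arXiv:2106.08119.

\bibitem{BRV2013}
A.~Bondarenko, D.~Radchenko, and M.~Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. (2) \textbf{178} (2013), 443--452.

\bibitem{Buchholz2001}
A.~Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. \textbf{319} (2001), 1--16.

\bibitem{CRSS1997}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane, \emph{Quantum error correction and orthogonal geometry}, Phys. Rev. Lett. \textbf{78} (1997), 405--408.

\bibitem{Delsarte1973}
P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

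\bibitem{DelsarteLevenshtein1998}
P.~Delsarte and V.~I. Levenshtein, \emph{Association schemes and coding theory}, IEEE Trans. Inform. Theory \textbf{44} (1998), 2477--2504.

\bibitem{FengJinXingYuan2017}
K.~Feng, L.~Jin, C.~Xing, and C.~Yuan, \emph{Multipartite entangled states, symmetric matrices, and error-correcting codes}, IEEE Trans. Inform. Theory \textbf{63} (2017), 5618--5627.

\bibitem{FengMa2004}
K.~Feng and Z.~Ma, \emph{A finite Gilbert--Varshamov bound for pure stabilizer quantum codes}, IEEE Trans. Inform. Theory \textbf{50} (2004), 3323--3325.

\bibitem{Gromada2024}
D.~Gromada, \emph{Quantum association schemes}, arXiv:2404.06157, 2024.

\bibitem{JonesLinden2005}
N.~S. Jones and N.~Linden, \emph{Parts of quantum states}, Phys. Rev. A \textbf{71} (2005), 012324.

\bibitem{Kane2015}
D.~M. Kane, \emph{Small designs for path-connected spaces and path-connected homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6387--6414.

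\bibitem{Kirszbraun1934}
M.~D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. \textbf{22} (1934), 77--108.

\bibitem{KLV2000}
E.~Knill, R.~Laflamme, and L.~Viola, \emph{Theory of quantum error correction for general noise}, Phys. Rev. Lett. \textbf{84} (2000), 2525--2528.

\bibitem{LooiGriffiths2011}
S.~Y. Looi and R.~B. Griffiths, \emph{Tripartite entanglement in qudit stabilizer states and application in quantum error correction}, Phys. Rev. A \textbf{84} (2011), 052306.

\bibitem{Misawa2026}
R.~Misawa, \emph{Quantizing Delsarte theory}, arXiv:2610.09900, 2026.

\bibitem{Okada2025}
R.~Okada, \emph{A quantum analog of Delsarte's linear programming bounds}, arXiv:2502.14165, 2025.

\bibitem{PereiraPaulPaddock2017}
R.~Pereira and C.~Paul-Paddock, \emph{Anticoherent subspaces}, J. Math. Phys. \textbf{58} (2017), 062107.

\bibitem{Pisier1986}
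G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and analysis (Varenna, 1985), Lecture Notes in Math., vol.~1206, Springer, 1986, pp.~167--241.

\bibitem{RankTwo2026}
\emph{Rank-two scalar compressions and the dimension threshold for a correctable qubit}, arXiv:2612.14414, 2026.

\bibitem{Rudelson1999}
M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. \textbf{164} (1999), 60--72.

\bibitem{Scott2004}
A.~J. Scott, \emph{Multipartite entanglement, quantum-error-correcting codes, and entangling power of quantum evolutions}, Phys. Rev. A \textbf{69} (2004), 052330.

\bibitem{Tropp2015}
J.~A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. \textbf{8} (2015), 1--230.

\bibitem{Weaver2019}
N.~Weaver, \emph{The ``quantum'' Tur\'an problem for operator systems}, Pacific J. Math. \textbf{301} (2019), 335--349.

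\bibitem{YuanZhu2026}
C.~Yuan and R.~Zhu, \emph{A \(\Theta(n)\)-multiplicative improvement of the Gilbert--Varshamov bound for linear and quantum codes}, arXiv:2611.16447, 2026.

\end{thebibliography}

\end{document}
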